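\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\Cech}{\check C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
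\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Tate Resolutions for Projective Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Tate resolutions of Eisenbud, Erman and Schreyer from products of projective spaces to every projective scheme over a field, with twists by any finitely generated group of line bundles. The exterior algebra is replaced by the Koszul dual $A$ of a multigraded coordinate ring. The Tate resolution remains a complex with exact strands, and it gives the cohomology of every twist and a monad of vector bundles for every twist. We also identify the bounded derived category with the homotopy category of exact complexes of finitely generated free $A$-modules that are generated in two opposite orthants.
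\end{abstract}

\section*{Introduction}

Eisenbud, Erman and Schreyer \cite[Theorem 0.1]{EES}, building on \cite{BGG,EFS}, attach to each coherent sheaf on a product of projective spaces a unique minimal complex over an exterior algebra, its Tate resolution. The terms of this complex record the cohomology of the twists of the sheaf, and an additive functor turns it into a Beilinson monad for any twist. Brown and Erman \cite{BE1} constructed Tate resolutions on projective toric varieties, as differential modules rather than complexes. They recently proved that these describe the derived category of a smooth projective toric variety or stack \cite{BE2}.

In this paper we prove the theorem of \cite{EES} for arbitrary projective schemes, which may be singular or nonreduced. One can of course push a sheaf on $X$ forward to a product of projective spaces, but this loses the Ext groups over $X$ and gives no monad on $X$. We show that the Tate resolution of the pushforward lifts to a larger algebra, and that the lift retains both.

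We begin with notation. Let $K$ be any field, and let $R=\bigoplus_{a\ge0}R_a$ be a commutative $\ZZ^t$-graded algebra with $R_0=K$, generated by the finite dimensional spaces $W_i=R_{1_i}$. Here $1_i$ is the $i$-th unit vector. We put $|a|=\sum a_i$, compare multidegrees termwise, and write $a<0$ if \emph{every} $a_i$ is negative. The ring $R$ defines a closed subscheme
$$X\subset \PP=\PP(W_1)\times\cdots\times\PP(W_t),$$
which we suppose nonempty. We write $D^b(X)$ for its bounded derived category of coherent sheaves. We assume that $R$ is \emph{Koszul}, meaning that the minimal $R$-free resolution of $K$ is linear in the total degree. Theorem~\ref{koszul} shows that this can always be arranged.

Set $W=\bigoplus W_i$, $V_i=W_i^*$ and $V=\bigoplus V_i$. The \emph{Koszul dual} $A$ is the quotient of the tensor algebra of $V$ by the annihilator of $\ker(W\otimes W\to R)$, with $V_i$ in degree $-1_i$. It maps onto the exterior algebra $E=\Lambda V$, and equals $E$ when $R=\Sym W$. Let $\omega$ be the graded dual of $A$, an $A$-bimodule with $\omega_a=(A_{-a})^*$.

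A right $A$-module is \emph{cofree} if it is a direct sum of twists $\omega(-a)$. A cofree complex is \emph{minimal} if its differential vanishes on the socle, and \emph{locally finite} if each $\omega(-a)$ occurs only finitely often in the whole complex. Given a proper subset $I\subset\{1,\dots,t\}$, possibly empty, and integers $c_i$ for $i\in I$, the summands $\omega(-a)$ with $a_i=c_i$ for $i\in I$ form a subquotient complex, called a \emph{strand}. A \emph{Tate resolution} is a locally finite cofree complex all of whose strands are exact.

Let $x_k$ and $e_k$ be dual homogeneous bases of $W$ and $V$. Put
$$U^a=\ker\Bigl(\omega_a\otimes\sO_X\xrightarrow{\ \kappa\ }\bigoplus_i\omega_{a-1_i}\otimes\sO_X(1_i)\Bigr),
\qquad \kappa(\phi\otimes f)=\sum_k\phi e_k\otimes x_kf .$$
We will see that the $U^a$ are vector bundles. Maps $\omega(a)\to\omega(b)$ are left multiplications, which commute with $\kappa$, so $\omega(a)\mapsto U^a$ extends to an additive functor $\bU$. A \emph{Beilinson monad} for $\sF\in D^b(X)$ is a bounded above complex of finite sums of the $U^a$ that is quasi-isomorphic to $\sF$. For $R=\Sym W$ the functor $\bU$ and the notion of Tate resolution are those of \cite{EES}.

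\begin{theorem}\label{main}
For every $\sF\in D^b(X)$ there is a minimal Tate resolution $\bT(\sF)$, unique up to isomorphism, such that $\bU(\bT(\sF))$ is quasi-isomorphic to $\sF$. Its terms are
$$\bT(\sF)^d=\bigoplus_{a\in\ZZ^t}H^{d-|a|}(X,\sF(a))\otimes\omega(-a),$$
and $\bU\bigl(\bT(\sF)(c)[|c|]\bigr)$ is a Beilinson monad for $\sF(c)$ for every $c\in\ZZ^t$. The functors $\bT$ and $\bU$ are inverse equivalences between $D^b(X)$ and the homotopy category of Tate resolutions.
\end{theorem}

For example, the Cox ring of a flag variety $G/P$ of any type is Koszul in every characteristic (\cite{IM}, \cite[Theorem 3.5.3]{BK}). Thus the theorem applies to $G/P$, with $\ZZ^t=\Pic(G/P)$. In general it applies to any sufficiently ample line bundles:

\begin{theorem}\label{koszul}
Every nonempty projective $K$-scheme $X$ has an ample line bundle $B$ with the following property. If $L_1,\dots,L_t$ are line bundles such that each $L_i\otimes B^{-1}$ is nef, then
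$$R=K\oplus\bigoplus_{a\ge0,\ a\ne0}H^0(X,L_1^{a_1}\otimes\cdots\otimes L_t^{a_t})$$
is Koszul and defines $X$, with $\sO(1_i)=L_i$. In particular, one can choose $R$ so that the $\sO(a)$ include any given finitely generated subgroup of $\Pic X$.
\end{theorem}

For $t>1$ the terms of a Tate resolution have infinite rank, and infinitely many strands are required to be exact. The next theorem gives a description of $D^b(X)$ that has neither feature. Define a \emph{corner complex} to be an exact complex whose terms are finite sums of free modules $A(-a)$ with $a\ge0$ or $a<0$.

\begin{theorem}\label{corner}
There is an equivalence $\sF\mapsto\bC(\sF)$ from $D^b(X)$ to the homotopy category of corner complexes, with
$$\bC(\sF)^d=\bigoplus_{a\ge0}H^{d-|a|}(\sF(a))\otimes A(-a)\ \oplus\ \bigoplus_{a<0}H^{d-|a|-t+1}(\sF(a))\otimes A(-a).$$
Within the two orthants the matrices of $\bC(\sF)$ are those of $\bT(\sF)$ and of $\bT(\sF)[1-t]$, respectively. The $A$-dual of every corner complex is exact.
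\end{theorem}

Thus any one differential of $\bC(\sF)$, a finite matrix over $A$, determines $\bC(\sF)$ and hence all of $\bT(\sF)$. For $A=E$, exact complexes of this shape were extracted from Tate resolutions in \cite[Section 3]{EES}. The converse, that exactness and the location of the generators suffice, appears to be new even there. When $t=1$ the condition on the generators is empty:

\begin{corollary}\label{buchweitz}
For every commutative Koszul algebra $R$, the category $D^b(\Proj R)$ is equivalent to the homotopy category of exact complexes of finitely generated graded free $A$-modules, and every such complex is totally acyclic.
\end{corollary}

For polynomial rings this is the BGG correspondence, and for complete intersections of quadrics it is due to Buchweitz \cite{Buc} and Kapranov \cite{Kap2}. The extensions in \cite{MS,Mor} impose finiteness conditions, such as coherence, on the dual algebra. Here $A$ need not be Gorenstein, and it need not be coherent (see \cite{Roo}). Baranovsky \cite{Bar} treats toric complete intersections by means of $A_\infty$-algebras, and Bouhada \cite{Bou} describes $D^b(\Proj R)$, for $R$ Koszul, as a Verdier quotient.

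Several of our tools are borrowed. The idea of applying Koszul duality to a \v Cech complex, and of passing through unbounded derived categories, comes from \cite{BE1,BE2}. For $t=1$ the bundles $U^a$ are those in Kapranov's resolution of the diagonal \cite{Kap1}. Theorem~\ref{koszul} is a multigraded form of the fact that sufficiently ample embeddings are Koszul \cite{Bac}; its proof adapts the use of kernel bundles in \cite{Par} and of Fujita vanishing in \cite{SS}.

We construct $\bT(\sF)$ in Section~\ref{construction}. Theorem~\ref{main} is proved in Section~\ref{monads}, where we also show that the monads cannot in general be bounded, and that the Koszul hypothesis cannot be omitted for a fixed embedding. Theorems~\ref{corner} and~\ref{koszul} are proved in Sections~\ref{corners} and~\ref{rings}, and Section~\ref{example} contains an example.

\section{Construction of the Tate resolution}\label{construction}

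All modules are $\ZZ^t$-graded, and complexes may be unbounded. We use two standard facts \cite[Chapter 2]{PP}. First, $(\sum x_k\otimes e_k)^2=0$ in $R\otimes A$. Second, since $R$ is Koszul, $\omega\otimes R$ with the differential $\kappa$ is an $R$-free resolution of $K$. The identity of $V$ extends to an anti-automorphism of $A$, so the same holds with left in place of right multiplication.

Call a right $A$-module \emph{torsion} if each of its elements is killed by $A_{-b}$ for $|b|\gg0$. A nonzero torsion module has nonzero socle. If $P$ is torsion and $N$ is a graded vector space, then evaluation at $1\in A$ gives a bijection
\begin{equation}\label{cofree}
\Hom_A(P,N\otimes\omega)=\Hom_K(P,N).
\end{equation}
Hence the cofree modules are exactly the injective objects among torsion modules, and a map between them is an isomorphism if it is one on socles.

By \eqref{cofree}, a map $N\otimes\omega\to N'\otimes\omega$ is a matrix with blocks in $\Hom(N_a,N'_{a'})\otimes A_{a-a'}$, acting on $\omega$ from the left. A block is zero unless $a\le a'$. So if $\Omega\subset\ZZ^t$ is a product of intervals, retaining only the summands $\omega(-a)$ with $a\in\Omega$ is an additive functor $T\mapsto T_\Omega$. In particular it preserves homotopy equivalences. For an $R$-module $M$ we write $M_\Omega$ for the subquotient $\bigoplus_{a\in\Omega}M_a$.

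\begin{lemma}\label{minimal}
Every cofree complex is the direct sum of a minimal complex and a contractible complex. A map of cofree complexes that is a quasi-isomorphism on socles is a homotopy equivalence, and is an isomorphism if both complexes are minimal.
\end{lemma}

\begin{proof}
Choose a complement $N^d$ to the cycles in $\soc T^d$, and a cofree submodule $Y^d\subset T^d$ with socle $N^d$. The complex with terms $Y^d\oplus Y^{d-1}$ and differential $(y,y')\mapsto(0,y)$ is contractible, and is injective among complexes of torsion modules. Its map $(y,y')\mapsto y+\partial y'$ to $T$ is injective on socles, so it is a split injection. A complement is cofree and minimal. For the second assertion, the induced map between the minimal summands is an isomorphism on socles.
\end{proof}

\begin{definition}
For a complex $M$ of $R$-modules and a cofree complex $T$, set
\begin{align*}
\bR(M)^d&=\bigoplus_{i+|a|=d}M^i_a\otimes\omega,& m\otimes\phi&\mapsto \partial m\otimes\phi+(-1)^i\sum_kx_km\otimes e_k\phi,\\
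\bL(T)^i&=\bigoplus_{d-|u|=i}T^d_u\otimes R,& y\otimes r&\mapsto\partial y\otimes r+(-1)^i\sum_kye_k\otimes x_kr.
\end{align*}
Here $M^i_a$ has degree $a$, and $T^d_u$ is the part of $T^d$ of degree $u$.
\end{definition}

The following form of Koszul duality is known \cite{Flo,Pos}. We include the short proof.

\begin{proposition}\label{duality}
The functors $\bR$ and $\bL$ induce inverse equivalences between the derived category $D(R)$ of graded $R$-modules and the homotopy category of cofree complexes. Moreover $H^i(\bL(T))_a=H^{i+|a|}(\soc T)_a$.
\end{proposition}

\begin{proof}
By \eqref{cofree}, chain maps $T\to\bR(M)$ and chain maps $\bL(T)\to M$ both correspond to families of linear maps $f\colon T^d_u\to M_u^{d-|u|}$ with
$$\partial f(y)=f(\partial y)+(-1)^{d-|u|}\sum_kx_kf(ye_k).$$
So $\bL$ is left adjoint to $\bR$. Write $T=N\otimes\omega$ with $N=\soc T$, and filter $\bL(T)$ by the subcomplexes $\bigoplus_{|b|+|c|\le p}N\otimes\omega_b\otimes R_c$. Up to signs, the $p$-th graded piece is the tensor product of the complex $N$ with the part of $(\omega\otimes R,\kappa)$ of total degree $p$. This is exact for $p>0$. Hence the inclusion $\soc T\to\bL(T)$ is a quasi-isomorphism, after the reindexing in the statement.

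The composition $M=\soc\bR(M)\to\bL\bR(M)\to M$ is the identity, so the counit is a quasi-isomorphism. The unit $T\to\bR\bL(T)$ restricts on socles to $\soc T\to\bL(T)$, so it is a homotopy equivalence by Lemma~\ref{minimal}. Finally, $\bL$ preserves homotopies, and by the same lemma $\bR$ takes quasi-isomorphisms to homotopy equivalences.
\end{proof}

For a nonempty $J\subset\{1,\dots,t\}$, consider the $x_k$ that lie in $\bigoplus_{j\in J}W_j$. Let $\Kos_JM$ be the tensor product of $M$ with the Koszul complex on these elements. Let $\Gamma_JM$ be its tensor product with the extended \v Cech complex $\bigotimes(R\to R[x_k^{-1}])$, which computes local cohomology. When $J$ is the whole set we write $\Kos M$ and $\Gamma_\gm M$. The next lemma is standard; compare \cite{DG}.

\begin{lemma}\label{vanishing}
Let $M$ be a complex of $R$-modules.
\begin{enumerate}
\item $\Kos_JM$ is exact if and only if $\Gamma_JM$ is exact.
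\item $\Kos M$ is exact if and only if $\bR(M)$ is exact, if and only if $\RHom_R(K,M)$ vanishes in all degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The complex $\Gamma_JM$ is a direct limit of Koszul complexes on powers of the variables, and each of these is a finite iterated cone of twists and shifts of $\Kos_JM$. Conversely $\Kos_J\Gamma_JM\simeq\Kos_JM$, because $\Kos_J$ of a complex on which one of the variables is invertible is exact.

2. Up to reindexing, $\bR(M)$ is $M\otimes_R^LK$. The complex $\Kos R$ has homology of finite length, so it is a finite iterated cone of twists and shifts of $K$. It is also self-dual up to twist and shift. So either of the last two conditions implies the first. Conversely, $K$ is a summand of $K\otimes_R\Kos R$. Therefore $M\otimes^L_RK$ and $\RHom_R(K,M)$ are, up to twist and shift, summands of $\Kos M\otimes_R^LK$ and $\RHom_R(K,\Kos M)$.
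\end{proof}

Let $\Cech_jM$ be the \v Cech complex of $M$ on the variables in $W_j$, so that there is a triangle $\Gamma_jM\to M\to\Cech_jM$. Put $\Cech=\Cech_1\cdots\Cech_t$. This is the \v Cech complex of the product of the standard affine covers, and so
$$\Cech M=R\Gamma_*(\widetilde M):=\bigoplus_{a\in\ZZ^t}R\Gamma(X,\widetilde M(a)).$$
Every complex of quasi-coherent sheaves has the form $\widetilde M$, and $M\to\Cech M$ sheafifies to a quasi-isomorphism. Thus $R\Gamma_*$ and sheafification are inverse equivalences between the derived category $D(X)$ of quasi-coherent sheaves and the full subcategory of those $M\in D(R)$ for which $M\to\Cech M$ is a quasi-isomorphism.

\begin{proposition}\label{strands}
Let $T$ be a cofree complex and $M=\bL(T)$. The following are equivalent.
\begin{enumerate}
\item Every strand of $T$ is exact.
\item $\Kos_jM$ is exact for $j=1,\dots,t$.
\item $M\to\Cech M$ is a quasi-isomorphism.
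\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega=\{a\mid a_i=c_i\text{ for }i\in I\}$, and let $J$ be the complement of $I$. The strand $T_\Omega$ is homotopy equivalent to $\bR(M)_\Omega=\bR(M_\Omega)$, so it is exact if and only if $\Kos M_\Omega$ is. The $W_i$ with $i\in I$ act as zero on $M_\Omega$, so this holds if and only if $\Kos_JM_\Omega$ is exact. The direct sum of the last complexes over all $c$ is $\Kos_JM$, which is exact as soon as $\Kos_jM$ is exact for one $j\in J$. Thus 1 and 2 are equivalent.

If 2 holds, then each $M\to\Cech_jM$ is a quasi-isomorphism by Lemma~\ref{vanishing}. The functors $\Cech_j$ preserve quasi-isomorphisms, so 3 follows. Conversely, $\Kos_j\Cech M$ is always exact.
\end{proof}

\begin{lemma}\label{coherent}
If $\sF\in D(X)$ and $\bigoplus_iH^i(X,\sF(a))$ is finite dimensional for every $a\ge0$, then $\sF$ has bounded coherent cohomology.
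\end{lemma}

\begin{proof}
We may push forward to $\PP$. Put $n_i=\dim W_i-1$. The product of Beilinson's resolutions of the diagonal \cite{Bei} expresses $\sF(n)$ as a finite iterated cone of shifts of the complexes $R\Gamma(\sF(n-a))\otimes\bigl(\boxtimes_i\,\Omega^{a_i}_{\PP(W_i)}(a_i)\bigr)$ with $0\le a\le n$.
\end{proof}

\begin{definition}
For $\sF\in D^b(X)$, the \emph{Tate resolution} $\bT(\sF)$ is the minimal summand of $\bR(R\Gamma_*\sF)$.
\end{definition}

\begin{proposition}\label{equivalence}
The complex $\bT(\sF)$ has the terms given in Theorem~\ref{main}. The functors $\bT$ and $T\mapsto\widetilde{\bL(T)}$ are inverse equivalences between $D^b(X)$ and the homotopy category of Tate resolutions.
\end{proposition}

\begin{proof}
By Propositions~\ref{duality} and~\ref{strands}, $\bR\circ R\Gamma_*$ is an equivalence from $D(X)$ to the homotopy category of cofree complexes with exact strands, with the stated inverse. If $T$ corresponds to $\sF$, then $H^d(\soc T)_a=H^{d-|a|}(\sF(a))$. This gives the terms of the minimal summand, and shows that it is locally finite when $\sF\in D^b(X)$. Conversely, if $T$ is locally finite then $\sF\in D^b(X)$ by Lemma~\ref{coherent}.
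\end{proof}

\section{Beilinson monads}\label{monads}

Since $R$ is commutative, the relations of $A$ are linear combinations of tensors $v\otimes v$. Make the tensor algebra of $V$ a graded Hopf algebra with $V$ odd and primitive. Then $v\otimes v$ is primitive, so $A$ is a connected graded Hopf algebra. Every subspace of $V$ generates a Hopf subalgebra. By the theorem of Milnor and Moore \cite[Theorem 4.4]{MM}, a connected graded Hopf algebra over a field is a free module over each of its graded Hopf subalgebras.

\begin{lemma}\label{bundles}
For $a\ge0$ the sheaf $U^a$ is a vector bundle, and the complex
$$\Bigl(\bigoplus_{0\le b\le a}\omega_b\otimes\sO(a-b),\ \kappa\Bigr),$$
with $\omega_b$ in position $|a-b|$, is a right resolution of $U^a$. The ranks are given by
$$\sum_a(\rank U^a)s^a=\frac{\sum_a(\dim\omega_a)s^a}{(1+s_1)\cdots(1+s_t)}.$$
\end{lemma}

\begin{proof}
Take a point of $X$ and extend scalars to its residue field. Let $z_i\in V_i$ be homogeneous coordinates for its $i$-th projection. Evaluation gives a graded homomorphism $R\to K[s_1,\dots,s_t]$, and so $(\sum s_iz_i)^2=0$. Thus the $z_i$ anticommute and have square zero in $A$. Their images in $E$ generate an exterior algebra on $t$ generators, so they generate such an algebra $\Lambda\subset A$.

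Now $A$ is a free left $\Lambda$-module, and lifting a basis of $K\otimes_\Lambda A$ gives a multihomogeneous basis. Hence $\omega$ is, as a right $\Lambda$-module, a direct sum of modules $\Lambda^*(-g)$. The fiber of our complex is $\omega_{\le a}$, with right multiplication by $z_1+\cdots+z_t$ as differential. The summand $\Lambda^*(-g)$ contributes nothing unless $g\le a$. In that case it contributes a tensor product of complexes $K\xrightarrow{1}K$, one for each $i$ with $g_i<a_i$. This is exact unless $g=a$, when it is $K$ in position $0$.

So every fiber has cohomology only in position $0$. Splitting the complex locally, starting from the right, shows that it resolves a vector bundle. The rank is the number of summands with $g=a$, which gives the formula.
\end{proof}

\begin{theorem}\label{monad}
If $T$ is a cofree complex with exact strands, then there is a natural quasi-isomorphism $\bU(T)\to\widetilde{\bL(T)}$.
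\end{theorem}

\begin{proof}
Write $T=N\otimes\omega$, so that
$$\widetilde{\bL(T)}=\bigoplus_{u\in\ZZ^t}T_u\otimes\sO(-u),\qquad T_u=\bigoplus_{a+b=u}N_a\otimes\omega_b.$$
The differential is $\partial\pm(\kappa_1+\cdots+\kappa_t)$. Here $\partial$ preserves $u$ and does not raise any $b_i$, while $\kappa_i$ lowers $u$ and $b$ by $1_i$. Let $\sL_j$ be the subcomplex defined by $u_1,\dots,u_j\le0$. Since $\bU(T)$ is the common kernel of the $\kappa_i$ on $T_0\otimes\sO$, we have inclusions
$$\bU(T)\subset\sL_t\subset\cdots\subset\sL_0=\widetilde{\bL(T)}.$$
We show that each is a quasi-isomorphism.

Filter $\sL_{j-1}/\sL_j$ by the subcomplexes on which $u_j+\sum_{i\ne j}b_i\le p$. This filtration is exhaustive, and it is zero for $p\le0$ because $u_j>0$ on the quotient. Every $\kappa_i$ lowers the filtration, as does every block of $\partial$ that changes some $a_i$ with $i\ne j$. The associated graded complex is therefore a direct sum of complexes $(T_\Omega)_u\otimes\sO(-u)$, where $T_\Omega$ is a strand along which only $a_j$ varies. These are exact, and so $\sL_{j-1}/\sL_j$ is exact.

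Only summands $N_a\otimes\omega$ with $a\le0$ contribute to $\sL_t$. Filter $\bU(T)$ and $\sL_t$ by the subcomplexes on which $|a|\ge-p$, for $p\ge0$. On the graded pieces the inclusion is a direct sum of maps
$$N_a\otimes U^{-a}\longrightarrow N_a\otimes\bigoplus_{0\le b\le-a}\omega_b\otimes\sO(-a-b),$$
and these are quasi-isomorphisms by Lemma~\ref{bundles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{equivalence} and Theorem~\ref{monad} give the terms and the equivalence. A minimal Tate resolution $T$ with $\bU(T)\simeq\sF$ is homotopy equivalent to $\bT(\sF)$, hence isomorphic to it by Lemma~\ref{minimal}. The definition of $\bL$ gives $\bL(T(c)[|c|])\cong\bL(T)(c)$, so $\bT(\sF)(c)[|c|]\cong\bT(\sF(c))$. Finally,
$$\bU(\bT(\sF(c)))^d=\bigoplus_{a\ge0}H^{d+|a|}(\sF(c-a))\otimes U^a$$
is a finite sum, and is zero for $d\gg0$.
\end{proof}

By uniqueness, for $R=\Sym W$ we obtain the complex of \cite{EES}, which we denote by $\bT_\PP$. In general the functor $\Hom_A(E,-)$ takes $\omega$ to $\omega_E=E^*$ and reduces the entries of each matrix from $A$ to $E$. We call a cofree complex $T$ a \emph{lift} of $\Hom_A(E,T)$.

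\begin{corollary}\label{lift}
A coherent sheaf $\sG$ on $\PP$ is an $\sO_X$-module if and only if $\bT_\PP(\sG)$ has a lift to $A$. In that case every lift is isomorphic to $\bT(\sG)$.
\end{corollary}

\begin{proof}
The complex $\Hom_A(E,\bR(M))=M\otimes\omega_E$ is the value of $\bR$ on $M$ regarded as a complex over $\Sym W$. So if $\sG$ is an $\sO_X$-module, then $\bT(\sG)$ is a lift. Conversely, let $T$ be a lift and $M=\bL(T)$. Then $T$ has the same socle as $\bT_\PP(\sG)$, so it is minimal and locally finite. Over $\Sym W$ we have $M\simeq R\Gamma_*\sG$, so $T$ satisfies condition 2 of Proposition~\ref{strands}. Thus $T\cong\bT(\sF)$ for an $\sF\in D^b(X)$ whose pushforward to $\PP$ is $\sG$. Such an $\sF$ is a sheaf, isomorphic to $\sG$.
\end{proof}

\begin{remark}
The monads cannot in general be bounded. By Lemma~\ref{bundles}, the determinant of a bounded complex of the $U^a$ has the form $\sO(c)$. On a complex elliptic curve, therefore, only countably many line bundles have bounded monads, whatever $R$ is.
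\end{remark}

\begin{remark}
The Koszul hypothesis is necessary whenever $R$ defines a cone. Let $t=1$ and $R=R'[y]$, with $R'$ any standard graded algebra. Define $A$ and $A'$ from the quadratic relations as before. The proof of Lemma~\ref{bundles} does not use the Koszul property, and it gives $\rank U^i=\dim A'_{-i}$. If Theorem~\ref{main} holds for $R$, then the monad of the vertex is a locally free resolution with $i$-th term $U^i$. Hence
$$\dim\Tor_i^{R'}(K,K)\le\dim A'_{-i}=\dim\Tor_i^{R'}(K,K)_i,$$
where the equality holds for every standard graded algebra \cite[Chapter 1]{PP}. So $R'$ is Koszul, and so is $R$.
\end{remark}

\section{Corner complexes}\label{corners}

The graded functor $\Hom_A(\omega,-)$ takes $\omega(-a)$ to $A(-a)$ and leaves matrices unchanged. It is an equivalence from cofree modules with finite dimensional socle to finitely generated free modules. Although $\omega$ is not free when $A$ is infinite dimensional, this equivalence preserves and reflects exactness.

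\begin{proposition}\label{free}
Let $P$ be a complex of finitely generated free $A$-modules, and let $T$ be the cofree complex with the same matrices. If one of
$$P,\qquad T,\qquad P\otimes_AE,\qquad\Hom_A(P,A)$$
is exact, then all four are.
\end{proposition}

\begin{proof}
Put $M=\bL(T)$, so that $T$ is homotopy equivalent to $\bR(M)$. The space $H^d(P)_u$ consists of the homotopy classes of maps $\omega(-u)[-d]\to T$. Since $\bL(\omega)\simeq K$, Proposition~\ref{duality} shows that $P$ is exact if and only if $\RHom_R(K,M)=0$. Up to a twist, $P\otimes_AE$ is $\Hom_A(E,T)$. This is homotopy equivalent to $M\otimes\omega_E$, which is $\Kos M$ reindexed. So the first three conditions are equivalent by Lemma~\ref{vanishing}.

The same result holds for left modules. Thus $\Hom_A(P,A)$ is exact if and only if its reduction $\Hom_E(P\otimes_AE,E)$ is exact. Since $\Hom_E(-,E)$ is vector space duality up to a twist, this holds if and only if $P\otimes_AE$ is exact.
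\end{proof}

For $\sF\in D(X)$ put $G=R\Gamma_*\sF$ and
$$\Phi(\sF)=\cone\bigl(\Gamma_\gm(G_{\ge0})\to G_{\ge0}\bigr).$$

\begin{proposition}\label{orthants}
There is a triangle $G_{\ge0}\to\Phi(\sF)\to G_{<0}[1-t]$. The functor $\Phi$ is an equivalence from $D(X)$ to the full subcategory of those $M\in D(R)$ such that $\Gamma_\gm M$ is exact and $H^*(M)_a=0$ unless $a\ge0$ or $a<0$. Its inverse is sheafification.
\end{proposition}

\begin{proof}
We use repeatedly that $\Gamma_j$ and $\Cech_j$ commute with truncation in the coordinates other than the $j$-th.

Let $G^{(j)}$ be the truncation of $G$ to the degrees with $a_1,\dots,a_j<0$ and $a_{j+1},\dots,a_t\ge0$. There is an exact sequence
$$0\to G^{(j-1)}\to G'\to G^{(j)}\to0,$$
where $G'$ is the same truncation with no condition on $a_j$. Since $\Gamma_jG$ is exact, so is $\Gamma_jG'$. Each element of $G^{(j)}$ is killed by a power of $W_j$, so $\Gamma_jG^{(j)}\simeq G^{(j)}$. Hence $\Gamma_jG^{(j-1)}\simeq G^{(j)}[-1]$. As $\Gamma_\gm=\Gamma_t\cdots\Gamma_1$, we get $\Gamma_\gm(G_{\ge0})\simeq G_{<0}[-t]$, which gives the triangle. The triangle shows that $\Phi(\sF)$ has cohomology only in the two orthants and sheafifies to $\sF$. By construction $\Gamma_\gm\Phi(\sF)$ is exact.

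Now let $M$ belong to the subcategory. The cohomology of $M/M_{\ge0}$ lies in degrees $<0$, so $\Gamma_\gm(M/M_{\ge0})\simeq M/M_{\ge0}$. It follows that $\Gamma_\gm(M_{\ge0})\simeq(M/M_{\ge0})[-1]$ has cohomology only in degrees $<0$, and that the natural maps
$$\cone\bigl(\Gamma_\gm(M_{\ge0})\to M_{\ge0}\bigr)\longrightarrow\cone(\Gamma_\gm M\to M)\longleftarrow M$$
are quasi-isomorphisms. To conclude that $M\simeq\Phi(\widetilde M)$ naturally, it remains to show that $M_{\ge0}\to(\Cech M)_{\ge0}$ is a quasi-isomorphism.

Fix $j$ and an integer $c\ge0$, and let $N$ be the part of $\Gamma_j(M_{\ge0})$ in the degrees with $a_j=c$. We claim that $N$ is exact. For $t=1$ this was just shown. Otherwise let $J$ be the complement of $\{j\}$. Then $\Gamma_JN$ is the part of $\Gamma_\gm(M_{\ge0})$ with $a_j=c$, which is exact. By Lemma~\ref{vanishing}, $\Kos_JN$ is exact. But $N$ lies in degrees $\ge0$. If it were not exact, there would be a minimal $a$ with $H^*(N)_a\ne0$, and then $H^*(\Kos_JN)_a=H^*(N)_a\ne0$. This proves the claim.

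By the claim, each map
$$\Cech_1\cdots\Cech_{j-1}(M_{\ge0})\longrightarrow\Cech_1\cdots\Cech_j(M_{\ge0})$$
is a quasi-isomorphism in the degrees with $a_j\ge0$. So their composition $M_{\ge0}\to\Cech(M_{\ge0})=\Cech M$ is a quasi-isomorphism in degrees $\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corner}]
By Propositions~\ref{duality} and~\ref{orthants} and Lemma~\ref{vanishing}, $\bR\circ\Phi$ is an equivalence from $D(X)$ to the homotopy category of exact cofree complexes whose socles lie in the two orthants. Let $C$ be the minimal summand of $\bR(\Phi(\sF))$. Truncating the triangle of Proposition~\ref{orthants} shows that $C_{\ge0}$ and $C_{<0}$ are the minimal summands of $\bR(G_{\ge0})$ and $\bR(G_{<0})[1-t]$.

If $\sF\in D^b(X)$, these are $\bT(\sF)_{\ge0}$ and $\bT(\sF)_{<0}[1-t]$. Each orthant has only finitely many points of a given total degree, so each $C^d$ has finite dimensional socle. Set $\bC(\sF)=\Hom_A(\omega,C)$. It has the stated terms and matrices, and it is exact by Proposition~\ref{free}.

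Conversely, let $P$ be a corner complex, which we may take to be minimal. By Proposition~\ref{free} its dual is exact, and it equals $\Hom_A(\omega,C)$ for the complex $C$ attached to some $\sF\in D(X)$. Moreover $P\otimes_AE$ is a minimal exact complex of finitely generated free $E$-modules. In such a complex the largest total degree of a generator drops at each step to the left. By duality, the smallest rises at each step to the right. So each $A(-a)$ occurs only finitely often in $P$. For $a\ge0$ this says that $\bigoplus_iH^i(\sF(a))$ is finite dimensional, and so $\sF\in D^b(X)$ by Lemma~\ref{coherent}.
\end{proof}

It follows that the method of \cite{EES} for computing finite pieces of $\bT(\sF)$ by free resolutions works over $A$, even when $A$ is not coherent.

\begin{corollary}
Let $\sF$ be a coherent sheaf on $X$, and let all $c_i$ be sufficiently large. Then the kernel of
$$\sum_k x_k\otimes e_k\colon\ H^0(\sF(c))\otimes A\longrightarrow\bigoplus_iH^0(\sF(c+1_i))\otimes A(-1_i)$$
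has a minimal free resolution with finitely generated terms. Up to twist and shift, its matrices are those of the part of $\bT(\sF)$ with socle degrees $a$ satisfying $a-c<0$.
\end{corollary}

\begin{proof}
For large $c$, Serre vanishing shows that the upper orthant of $\bC(\sF(c))$ has the matrices of $\bR\bigl(\bigoplus_{a\ge0}H^0(\sF(c+a))\bigr)$. So it starts in position $0$ with the displayed map. A term of the lower orthant in a position $d\ge0$ involves $H^q(\sF(c+a))$ with $q=d-|a|-t+1\ge1$. Only finitely many $a<0$ allow $q\le\dim X$, so these terms vanish for large $c$. The exactness of $\bC(\sF(c))$ now gives the result.
\end{proof}

\section{Koszul coordinate rings}\label{rings}

We use Fujita's vanishing theorem \cite{Fuj}: if $H$ is ample on a projective scheme $X$, then there is an $m_0$ such that $H^q(X,H^m\otimes N)=0$ for all $q>0$, all $m\ge m_0$ and all nef line bundles $N$.

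\begin{proof}[Proof of Theorem~\ref{koszul}]
Let $n=\dim X$ and let $H$ be very ample. Choose a resolution $\cdots\to\mathcal P_1\to\mathcal P_0$ of the ideal $\mathcal I$ of the diagonal in $X\times X$, where $\mathcal P_j$ is a finite sum of copies of $H^{-p_j}\boxtimes H^{-p_j}$. Fix $p\ge\max(n+1,p_0,\dots,p_{2n})$. Call a coherent sheaf $\sG$ \emph{positive} if
$$H^q(\sG\otimes H^{-p}\otimes N)=0\quad\text{for all $q>0$ and all nef line bundles $N$.}$$
A positive sheaf is $0$-regular, hence globally generated, and it stays positive after tensoring with a nef line bundle. By Fujita's theorem there is an $m\ge p$ such that $H^{m-p}$ is positive. Put $B=H^m$.

If $\sG$ is positive and $L$ is a positive line bundle, then
\begin{equation}\label{mult}
H^0(\sG)\otimes H^0(L)\to H^0(\sG\otimes L)\quad\text{is surjective.}
\end{equation}
Indeed, the exact complex $\cdots\to\mathcal P_0\to\sO_{X\times X}\to\sO_\Delta\to0$ has terms that are flat over the first factor, so it stays exact after tensoring with $\sG\boxtimes L$. By the K\"unneth formula, $\mathcal P_j\otimes(\sG\boxtimes L)$ has no higher cohomology for $j\le2n$. Hence $H^1(\mathcal I\otimes(\sG\boxtimes L))=0$, which gives \eqref{mult}.

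For positive $\sG$, let $\sG'$ be the kernel of $H^0(\sG)\otimes\sO\to\sG$. Then $\sG'\otimes B$ is positive. To see this, tensor the defining sequence with $L=H^{m-p}\otimes N$, where $N$ is nef. Neither $L$ nor $\sG\otimes L$ has higher cohomology, so by \eqref{mult} neither does $\sG'\otimes L$.

Now let $L_1,\dots,L_t$ be as in the theorem, and write $L^a=\bigotimes L_i^{a_i}$. For a sheaf $\mathcal H$ consider the $R$-module $Q(\mathcal H)=\bigoplus_{a\ge0}H^0(\mathcal H\otimes L^a)$, and its submodule $Q_+(\mathcal H)$ defined by $a\neq0$. With $1_J=\sum_{j\in J}1_j$, the signed inclusions give a complex
\begin{equation}\label{simplex}
\cdots\to\bigoplus_{\#J=2}Q(\mathcal H\otimes L^{1_J})(-1_J)\to\bigoplus_{\#J=1}Q(\mathcal H\otimes L^{1_J})(-1_J)\to Q_+(\mathcal H)\to0 .
\end{equation}
In degree $a\ne0$ this is $H^0(\mathcal H\otimes L^a)$ tensored with the augmented chain complex of the simplex on $\{i\mid a_i>0\}$. So it is exact. For positive $\sG$, \eqref{mult} gives a second exact sequence,
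\begin{equation}\label{syzygy}
0\to Q_+(\sG')\to H^0(\sG)\otimes R\to Q(\sG)\to0 .
\end{equation}

We prove by induction on $i$ that $\Tor_i^R(Q(\sG),K)$ lies in total degrees $\le i$ for every positive $\sG$. For $i=0$ this follows from \eqref{syzygy}. Assume it for all indices up to $i$. If $\mathcal H\otimes B$ is positive, then so is every $\mathcal H\otimes L^{1_J}$ in \eqref{simplex}. The space $\Tor_i^R(Q_+(\mathcal H),K)$ is built from subquotients of the spaces
$$\Tor^R_{i+1-\#J}\bigl(Q(\mathcal H\otimes L^{1_J}),K\bigr)(-1_J),$$
so it lies in total degrees $\le i+1$. Taking $\mathcal H=\sG'$ and using \eqref{syzygy} completes the induction. Taking $\mathcal H=\sO$ shows that $\Tor^R_{i+1}(K,K)=\Tor_i^R(Q_+(\sO),K)$ lies in total degrees $\le i+1$ for every $i$. Thus $R$ is generated in total degree one and is Koszul.

Each $L_i\otimes H^{-1}$ is positive, hence globally generated, so $L_i$ is very ample. The $L_i$ therefore embed $X$ in $\prod\PP(H^0(L_i))$, with coordinate ring $R$. Finally, given line bundles $M_1,\dots,M_s$, choose $r\ge0$ such that all $M_j\otimes H^r$ are nef. The bundles $B\otimes H^r$ and $B\otimes H^r\otimes M_j$ satisfy the hypothesis, and they generate a group containing the $M_j$.
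\end{proof}

\section{An example on the flag threefold}\label{example}

Let $X\subset\PP^2\times\PP^2$ be the variety of complete flags in $K^3$, with
$$R=K[x_0,x_1,x_2,y_0,y_1,y_2]/(x_0y_0+x_1y_1+x_2y_2).$$
The algebra $A$ is generated by two exterior algebras $\Lambda(e_0,e_1,e_2)$ and $\Lambda(f_0,f_1,f_2)$. The remaining relations say that $e_if_j+f_je_i$ is zero for $i\ne j$ and is independent of $i$ for $i=j$. If $h$ denotes this common value, then $E=A/(h)$. By Corollary~\ref{lift}, a sheaf on $\PP^2\times\PP^2$ is an $\sO_X$-module exactly when its Tate resolution lifts from $A/(h)$ to $A$.

By Lemma~\ref{bundles} the ranks of the $U^a$ have generating function
$$\frac{(1+s_1)^2(1+s_2)^2}{1-s_1s_2}.$$
The monad of a rational point is a locally free resolution whose $i$-th term is $\bigoplus_{|a|=i}U^a$. Its ranks are $1,4,7,8,8,\dots$.

For $a\ge0$ the only cohomology of $\sO_X(a)$ is $H^0=R_a$. For $a<0$ it is $H^3=(R_{-a-(2,2)})^*$. So the corner complex $\bC(\sO_X)$ has the form
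$$\cdots\to A(3,2)^3\oplus A(2,3)^3\to A(2,2)\oplus A\to A(-1,0)^3\oplus A(0,-1)^3\to\cdots,$$
with ranks $\dots,20,6,2,6,20,\dots$. Either of the two displayed maps determines the whole of $\bT(\sO_X)$, and with it the cohomology of every line bundle on $X$.

\section{Open questions}

\begin{question}
Theorem~\ref{main} treats a finitely generated group of line bundles. When the Picard scheme of $X$ has positive dimension, is there a Tate resolution over the Picard scheme that records how the cohomology of the twists varies in families?
\end{question}

\begin{question}
We used commutativity in the \v Cech complexes and in the Hopf structure of $A$. For which noncommutative multigraded Koszul algebras does Theorem~\ref{corner} remain true?
\end{question}

\begin{thebibliography}{Kap2}

\bibitem[Bac]{Bac} J. Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, Lecture Notes in Math. 1183, Springer, 1986.

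\bibitem[Bar]{Bar} V. Baranovsky, \emph{BGG correspondence for toric complete intersections}, Mosc. Math. J. 7 (2007).

\bibitem[Bei]{Bei} A. A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, \emph{Algebraic bundles over $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[Bou]{Bou} A. M. Bouhada, \emph{Koszul duality for coherent sheaves}, arXiv:2607.14299.

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BE1]{BE1} M. K. Brown and D. Erman, \emph{Tate resolutions on toric varieties}, J. Eur. Math. Soc. 28, 269--304; arXiv:2108.03345.

\bibitem[BE2]{BE2} M. K. Brown and D. Erman, \emph{Koszul duality for toric varieties}, arXiv:2612.41571.

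\bibitem[Buc]{Buc} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[DG]{DG} W. G. Dwyer and J. P. C. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. 124 (2002).

\bibitem[EES]{EES} D. Eisenbud, D. Erman and F.-O. Schreyer, \emph{Tate resolutions for products of projective spaces}, Acta Math. Vietnam. 40 (2015); arXiv:1411.5724.

\bibitem[EFS]{EFS} D. Eisenbud, G. Fl\o ystad and F.-O. Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[Fl\o]{Flo} G. Fl\o ystad, \emph{Koszul duality and equivalences of categories}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem[Fuj]{Fuj} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, Lecture Notes in Math. 1016, Springer, 1983.

\bibitem[IM]{IM} S. P. Inamdar and V. B. Mehta, \emph{Frobenius splitting of Schubert varieties and linear syzygies}, Amer. J. Math. 116 (1994).

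\bibitem[Kap1]{Kap1} M. M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).

\bibitem[Kap2]{Kap2} M. M. Kapranov, \emph{On the derived category and $K$-functor of coherent sheaves on intersections of quadrics}, Math. USSR-Izv. 32 (1989).

\bibitem[MS]{MS} R. Mart\'inez-Villa and M. Saor\'in, \emph{Koszul equivalences and dualities}, Pacific J. Math. 214 (2004).

\bibitem[MM]{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem[Mor]{Mor} I. Mori, \emph{Riemann--Roch like theorem for triangulated categories}, J. Pure Appl. Algebra 193 (2004).

\bibitem[Par]{Par} G. Pareschi, \emph{Koszul algebras associated to adjunction bundles}, J. Algebra 157 (1993).

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

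\bibitem[Pos]{Pos} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011).

\bibitem[Roo]{Roo} J.-E. Roos, \emph{Good and bad Koszul algebras and their Hochschild homology connection}, J. Pure Appl. Algebra 201 (2005).

\bibitem[SS]{SS} J. Sidman and G. G. Smith, \emph{Linear determinantal equations for all projective schemes}, Algebra Number Theory 5 (2011).

\end{thebibliography}

\end{document}
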